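# A counting proof for optimal linear codes from simplicial complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we give a short proof of the main theorem of Hu, Xu, Li, Zeng, Wang and Tang [arXiv:2305.07206] on the projective codes over $\mathbb F_q$ defined by complements of simplicial complexes. All four parts are proved under the original hypotheses: the parameters, the characterization of the Griesmer codes, the criterion for distance-optimality and the weight enumerator. The weight of a codeword is read as the number of points of an affine hyperplane outside the complex. The union bound then gives the minimum distance, and the same bound decides when the code is a Griesmer code. No exponential sums, generating functions, auxiliary codes or induction on the complex are needed. As byproducts, we characterize the near Griesmer codes in the family, write the multiplicities as products, and find the largest possible number of weights for any number of maximal elements.

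## I. Introduction

Let $q$ be a prime power. A linear code over $\mathbb F_q$ of length $n$, dimension $k$ and minimum Hamming distance $d$ is called an $[n,k,d]$ code. By the Griesmer bound [1], [2], every such code satisfies
$$n\ge g(k,d):=\sum_{j=0}^{k-1}\left\lceil \frac{d}{q^j}\right\rceil .$$
The code is a *Griesmer code* if $n=g(k,d)$ and a *near Griesmer code* if $n=g(k,d)+1$. It is *distance-optimal* if no linear code of the same length and dimension has a larger minimum distance, which is the case whenever $g(k,d+1)>n$. Its *weight enumerator* is $\sum_c z^{wt(c)}$, summed over all codewords $c$.

Deleting coordinates from a simplex code is a classical way to approach the Griesmer bound. Solomon and Stiffler [2] deleted disjoint projective subspaces, and Farrell [3] developed the idea into the method of anticodes. In 2018, Chang and Hyun [4] introduced codes defined by simplicial complexes. In 2020, Hyun, Lee and Lee [5] used generating functions to study the binary codes obtained by deleting a complex with any number of maximal elements. In 2023, Hu et al. [6] extended these results to every $\mathbb F_q$ and determined the weight enumerator. Later, codes of Solomon–Stiffler type were studied geometrically in [7]–[9]. Recently, Lorite-López, Camazón-Portela and López-Ramos [10] pointed out that the binary minimum distance follows from a direct count.

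The only proof of the whole of [6, Theorem 1] that we know is the original one. It converts each weight into an alternating sum by means of additive characters. To bound this sum, it rearranges the terms by induction and identifies the remainders as weights in auxiliary codes. This suggests the following question.

*Question:* Can the whole theorem be proved, for every $q$, without estimating an alternating sum?

We show that it can. If $\Delta$ is the complex, then each weight, and also $q-1$ times the length, has the form $|X\setminus\Delta|$. For a weight, $X$ is an affine hyperplane, and for the length, $X$ is the set of nonzero vectors. We bound $|X\setminus\Delta|$ before expanding it. Inclusion–exclusion is then needed only to write down the formulas in the statement. The Griesmer bound is the only result of coding theory that we quote.

Section II fixes the notation and proves two short lemmas. Section III proves the theorem. Section IV, on which that proof does not depend, gives a product form of the weight distribution. Section V compares the argument with earlier ones and credits what is taken from them, and Section VI summarizes.

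## II. Preliminaries

Write $[m]=\{1,\dots,m\}$. For $a,x\in\mathbb F_q^m$, let $\operatorname{Supp}(x)=\{j:x_j\ne0\}$ and $a\cdot x=\sum_j a_jx_j$.

### A. Simplicial Complexes of $\mathbb F_q^m$

Following [6], a set $\Delta\subseteq\mathbb F_q^m$ is a *simplicial complex* if, together with any vector $u$, it contains all vectors whose support lies in $\operatorname{Supp}(u)$. Its *support* is the family $\mathcal A=\{A_1,\dots,A_h\}$ of inclusion-maximal supports of its vectors. For $B\subseteq[m]$, put
$$\Delta_B=\{x\in\mathbb F_q^m:\operatorname{Supp}(x)\subseteq B\}.$$
Then
$$\Delta=\bigcup_{i=1}^h\Delta_{A_i},\qquad |\Delta_B|=q^{|B|},\qquad \Delta_B\cap\Delta_{B'}=\Delta_{B\cap B'}.$$
Let $\Omega$ be the set of nonempty subsets of $\mathcal A$. For $S\in\Omega$, write $\cap S=\bigcap_{A\in S}A$.

### B. The Defining-Set Construction

The set $\mathbb F_q^m\setminus\Delta$ is a disjoint union of punctured lines $\mathbb F_q^*x$. Let $\overline\Delta^c$ contain one vector from each of them, and define
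$$\mathcal C_{\overline\Delta^c}=\{c_a=(a\cdot x)_{x\in\overline\Delta^c}:a\in\mathbb F_q^m\}.\tag{1}$$
In [6], this code is written in the trace form of [11], with $\mathbb F_q^m$ identified with $\mathbb F_{q^m}$ through a basis. The two forms agree, since $\operatorname{Tr}_q^{q^m}(ax)=a\cdot x$ when $x$ is expanded in that basis and $a$ in its dual basis.

### C. Auxiliary Results

For a finite set $X$ and a finite family of sets $(Y_i)_{i\in I}$, the union bound says that
$$\Big|X\setminus\bigcup_{i\in I}Y_i\Big|\ge|X|-\sum_{i\in I}|X\cap Y_i|,\tag{2}$$
with equality if and only if the sets $X\cap Y_i$ are pairwise disjoint. Inclusion–exclusion gives the exact value
$$\Big|X\setminus\bigcup_{i\in I}Y_i\Big|=|X|-\sum_{\emptyset\ne J\subseteq I}(-1)^{|J|-1}\Big|X\cap\bigcap_{i\in J}Y_i\Big|.\tag{3}$$

**Lemma 1.** *For $a\in\mathbb F_q^m$, let $H_a=\{x\in\mathbb F_q^m:a\cdot x=1\}$. Then $wt(c_a)=|H_a\setminus\Delta|$, and for every $B\subseteq[m]$,*
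$$|H_a\cap\Delta_B|=\begin{cases}q^{|B|-1},&\text{if }\operatorname{Supp}(a)\text{ meets }B,\\ 0,&\text{otherwise.}\end{cases}$$

*Proof.* A punctured line $\mathbb F_q^*x$ contains exactly one point of $H_a$ if $a\cdot x\ne0$, and none otherwise. Summing over $x\in\overline\Delta^c$ gives the first claim. The second claim counts the solutions of the single equation $\sum_{j\in B}a_jx_j=1$ in $|B|$ unknowns. ∎

For a positive integer $T$, let $\ell(T)$ be the sum of its base-$q$ digits. Let $v(T)$ be the position of its lowest nonzero digit, that is, the largest $j$ with $q^j\mid T$. The next statement is [6, Lemma 2]. We prove it by the telescoping sum familiar from Legendre's formula for the exponent of a prime in a factorial.

**Lemma 2.** *Let $0<T<q^{m-1}$ be an integer and let $d=q^{m-1}-T$. Then*
$$(q-1)\,g(m,d)=q^m-1-qT+\ell(T),\qquad g(m,d+1)=g(m,d)+v(T)+1 .$$

*Proof.* Put $T_j=\lfloor T/q^j\rfloor$, so that $T_0=T$ and $T_m=0$. The $j$-th digit of $T$ is $t_j=T_j-qT_{j+1}$. Hence
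$$(q-1)\sum_{j=0}^{m-1}T_j=\sum_{j=0}^{m-1}\big(q(T_j-T_{j+1})-t_j\big)=qT-\ell(T).$$
The first formula follows, because $\lceil d/q^j\rceil=q^{m-1-j}-T_j$ for $0\le j\le m-1$.

When $d$ is replaced by $d+1$, the term $\lceil d/q^j\rceil$ grows by one if $q^j\mid d$ and is unchanged otherwise. For $j\le m-1$, we have $q^j\mid d$ if and only if $q^j\mid T$. This holds for exactly $v(T)+1$ values of $j$. ∎

## III. The counting proof for general simplicial complexes

In this section, we prove [6, Theorem 1] and draw some consequences from the proof.

**Theorem 1** (Hu et al. [6]). *Let $\Delta\subseteq\mathbb F_q^m$ be a simplicial complex whose support $\mathcal A=\{A_1,\dots,A_h\}$ satisfies $1\le|A_1|\le\dots\le|A_h|<m$. Suppose that each $A_i$ has an element lying in no other $A_j$, and that $q^m>\sum_{i=1}^hq^{|A_i|}$. Put $T=\sum_{i=1}^hq^{|A_i|-1}$. Then the code $\mathcal C_{\overline\Delta^c}$ in (1) has the following properties.*

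1) *Its parameters are $[(q^m-|\Delta|)/(q-1),\ m,\ q^{m-1}-T]$, where $|\Delta|=\sum_{S\in\Omega}(-1)^{|S|-1}q^{|\cap S|}$.*

2) *It is a Griesmer code if and only if the $A_i$ are pairwise disjoint and no value occurs more than $q-1$ times among $|A_1|,\dots,|A_h|$.*

3) *It is distance-optimal if $|\Delta|-1+(q-1)(v(T)+1)>qT-\ell(T)$.*

4) *Its weight enumerator is*
$$1+\big(q^{m-|A_1\cup\dots\cup A_h|}-1\big)z^{q^{m-1}}+\sum_{\emptyset\ne R\subseteq\Omega}N_R\,z^{w_R},$$
*where, with $B_R=\bigcup_{S\in\Omega\setminus R}(\cap S)$,*
$$w_R=q^{m-1}-\sum_{S\in R}(-1)^{|S|-1}q^{|\cap S|-1},$$
$$N_R=q^{m-|B_R|}-\sum_{\emptyset\ne E\subseteq R}(-1)^{|E|-1}q^{\,m-|B_R\cup\bigcup_{L\in E}(\cap L)|}.$$

*Proof.* Let $n$ be the length and put $d=q^{m-1}-T$. By hypothesis, $0<T<q^{m-1}$.

1). By construction $(q-1)n=q^m-|\Delta|$. The formula for $|\Delta|$ is (3) with $X=\mathbb F_q^m$ and $Y_i=\Delta_{A_i}$. For $a\ne0$, Lemma 1 and (2) with $X=H_a$ give
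$$wt(c_a)\ \ge\ q^{m-1}-\sum_{i=1}^h|H_a\cap\Delta_{A_i}|\ \ge\ q^{m-1}-T>0.\tag{4}$$
So the linear map $a\mapsto c_a$ is injective, and the dimension is $m$.

Pick $p_i\in A_i$ lying in no other $A_j$, and take any $a$ with support $\{p_1,\dots,p_h\}$. This support meets every $A_i$ and no $A_i\cap A_j$ with $i\ne j$. By Lemma 1, the sets $H_a\cap\Delta_{A_i}$ have sizes $q^{|A_i|-1}$ and are pairwise disjoint. Thus $wt(c_a)=d$, and $d$ is the minimum distance.

2). The number $T$ is given as a sum of $h$ powers of $q$. As long as some power occurs at least $q$ times, replace $q$ copies of it by one copy of the next power. Each such carry lowers the number of terms by $q-1$. The process ends at the base-$q$ expansion, which has $\ell(T)$ terms. Hence $h\ge\ell(T)$, with equality if and only if no value occurs more than $q-1$ times among the $|A_i|$.

Now (2) with $X=\mathbb F_q^m\setminus\{0\}$ and Lemma 2 give
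$$(q-1)n\ \ge\ q^m-1-qT+h\ \ge\ q^m-1-qT+\ell(T)=(q-1)\,g(m,d),\tag{5}$$
where we used $\sum_i(q^{|A_i|}-1)=qT-h$. The first inequality is an equality if and only if the sets $\Delta_{A_i}\setminus\{0\}$ are pairwise disjoint, that is, the $A_i$ are pairwise disjoint. The code is a Griesmer code exactly when both inequalities are equalities.

3). By Lemma 2,
$$(q-1)\big(g(m,d+1)-n\big)=|\Delta|-1+(q-1)(v(T)+1)-qT+\ell(T).$$
So the stated condition says that $g(m,d+1)>n$, and the Griesmer bound applies.

4). Let $R(a)=\{S\in\Omega:\operatorname{Supp}(a)\text{ meets }\cap S\}$. For $a\ne0$, Lemma 1 and (3) with $X=H_a$ give
$$wt(c_a)=q^{m-1}-\sum_{S\in\Omega}(-1)^{|S|-1}|H_a\cap\Delta_{\cap S}|=w_{R(a)},$$
where $w_\emptyset=q^{m-1}$. It remains to count the nonzero $a$ with a given $R(a)$.

We have $R(a)=\emptyset$ if and only if $a$ vanishes on $A_1\cup\dots\cup A_h$. This holds for $q^{m-|A_1\cup\dots\cup A_h|}-1$ nonzero vectors. For $R\ne\emptyset$, we have $R(a)=R$ if and only if $a$ vanishes on $B_R$ but on none of the sets $\cap L$ with $L\in R$. These vectors are nonzero and form the set
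$$\Delta_{[m]\setminus B_R}\setminus\bigcup_{L\in R}\Delta_{[m]\setminus(\cap L)},$$
whose size is $N_R$ by (3). ∎

**Remark 1.** The proof also shows that the elements $p_i$ are necessary for the distance formula. If some $a\ne0$ has $wt(c_a)=q^{m-1}-T$, then equality in (4) forces $\operatorname{Supp}(a)$ to meet every $A_i$ and no $A_i\cap A_j$ with $i\neq j$. Hence each $A_i$ has an element lying in no other $A_j$.

Measuring the two gaps in (5) determines all near Griesmer codes in the family. The case of pairwise disjoint $A_i$ is in [6, Corollary 1].

**Corollary 1.** *Under the hypotheses of Theorem 1, put $\sigma=\sum_i|A_i|-|\bigcup_iA_i|$. Then $\mathcal C_{\overline\Delta^c}$ is a near Griesmer code if and only if either $\sigma=0$ and $\ell(T)=h-(q-1)$, or $\sigma=1$ and $\ell(T)=h$.*

*Proof.* For a one-dimensional subspace $P\subseteq\Delta$, let $\mu(P)$ be the number of $i$ with $P\subseteq\Delta_{A_i}$. Put $e=\sum_P(\mu(P)-1)$, and let $c=(h-\ell(T))/(q-1)$ be the number of carries. The two gaps in (5) are $(q-1)e$ and $(q-1)c$, so
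$$n-g(m,d)=e+c.\tag{6}$$
The coordinate axes contribute $\sigma$ to $e$, and hence $e\ge\sigma$. If $\sigma\le1$, then every $A_i\cap A_j$ with $i\neq j$ has at most one element. In that case only the axes contribute, and $e=\sigma$. Therefore $e+c=1$ if and only if $(\sigma,c)$ is $(0,1)$ or $(1,0)$. ∎

## IV. Explicit weight distributions for every $h$

In [6], the cases $h=1,2,3$ are expanded separately and found to have at most $2$, $5$ and $19$ nonzero weights. In this section, we treat all $h$ at once by sorting the coordinates according to the sets $A_i$ that contain them.

The *type* of $j\in[m]$ is $\tau(j)=\{A\in\mathcal A:j\in A\}$. For $S\subseteq\mathcal A$, let $m_S$ be the number of coordinates of type $S$. Call $R\subseteq\Omega$ a *down-set* if it contains all nonempty subsets of each of its members, and write $\max R$ for its set of maximal members.

The Dedekind number $M(h)$ counts the families of subsets of an $h$-set that are closed under taking subsets. The map $R\mapsto R\cup\{\emptyset\}$ matches the down-sets with the nonempty such families. So there are $M(h)-1$ down-sets, including the empty one.

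**Theorem 2.** *Under the hypotheses of Theorem 1, let $\emptyset\ne R\subseteq\Omega$. Then $N_R=0$ unless $R$ is a down-set, in which case*
$$N_R=q^{m_\emptyset}\prod_{S\in\max R}(q^{m_S}-1)\prod_{S\in R\setminus\max R}q^{m_S}.\tag{7}$$
*In particular, $\mathcal C_{\overline\Delta^c}$ has at most $M(h)-1$ nonzero weights. For every $q$ and $h$, some complex satisfying the hypotheses attains this number.*

*Proof.* We have $j\in\cap S$ if and only if $S\subseteq\tau(j)$. Thus $R(a)$ consists of the nonempty subsets of the types occurring in $\operatorname{Supp}(a)$, and it is a down-set. It equals a given down-set $R$ if and only if all these types lie in $R\cup\{\emptyset\}$ and every member of $\max R$ occurs among them. Choosing the entries of $a$ type by type gives (7), and the upper bound follows.

To attain the bound, partition a set of coordinates into blocks $K_J$ indexed by $J\subseteq[h]$. Let $|K_\emptyset|=h$, and let the other block sizes be distinct powers of $2$. Put $A_i=\bigcup_{J\ni i}K_J$. The block $K_{\{i\}}$ lies in $A_i$ alone, and $\sum_iq^{|A_i|}\le hq^{m-h}<q^m$. So the hypotheses of Theorem 1 hold after the $A_i$ are ordered by size.

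Every $m_S$ is positive, so every down-set equals $R(a)$ for some $a\ne0$. The numbers $|\cap S|=\sum_{S'\supseteq S}m_{S'}$ for $S\in\Omega$ are distinct, by the uniqueness of binary expansions. For $R\ne R'$, the difference $w_R-w_{R'}$ is therefore a nonempty signed sum of distinct powers of $q$. It is nonzero, because the largest power exceeds the sum of the others. ∎

**Remark 2.** For $h=1,2,3,4$, the number $M(h)-1$ equals $2$, $5$, $19$ and $167$. The first three are the bounds of [6].

**Example 1.** Let $q=3$, $m=5$, $A_1=\{1,2\}$ and $A_2=\{2,3,4\}$. Then $|\Delta|=33$ and $T=12$, so the parameters are $[105,5,69]$. Since $\sigma=1$ and $\ell(T)=2=h$, this is a near Griesmer code. Here $m_\emptyset=m_{\{A_1\}}=m_{\{A_1,A_2\}}=1$ and $m_{\{A_2\}}=2$, and the five down-sets give the following table.

| Members of $\max R$ | Weight | Multiplicity |
|---|---|---|
| none | $81$ | $3-1=2$ |
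| $\{A_1\}$ | $78$ | $3\cdot2=6$ |
| $\{A_2\}$ | $72$ | $3\cdot8=24$ |
| $\{A_1\},\{A_2\}$ | $69$ | $3\cdot2\cdot8=48$ |
| $\{A_1,A_2\}$ | $70$ | $3\cdot2\cdot3\cdot9=162$ |

This agrees with the computer calculation reported in [6].

## V. A comparison to the previous proofs

The argument of Section III relates to earlier work as follows.

- **The proof in [6].** We keep its choice of a minimum-weight codeword, the inequality $\ell(T)\le h$, and the inclusion–exclusion count of $N_R$, which is denoted $|\Psi_R|$ there. Part 3) follows from Lemma 2 in both proofs. The steps that are removed or replaced are listed in the table below.

- **The binary argument in [10, Section 2].** It bounds a weight by counting subsets with odd intersection, and attains the bound by choosing one exclusive vertex in each maximal face. For $q=2$, our proof of the distance is that argument, and we claim no novelty for it. Counting on $H_a$ makes it equally short for every $q$. That argument covers only part 1), and the optimality criterion is quoted there from [5].

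- **The geometric method of [2], [3], [7]–[9].** Computing weights from hyperplane sections of the deleted set is classical. For example, [7, Theorem 1] obtains the lower bound on the distance in this way for subspaces that pairwise meet in $\{0\}$. Theorem 1 allows overlaps, and the equality case of (2) handles them in both (4) and (5). An overlap term and a floor sum similar to the two terms of (6) appear in the bounds on the Griesmer defect of a related family in [9, Lemma 3.2].

| Step | In [6] | Here |
|---|---|---|
| Weight of $c_a$ | Additive characters, a quoted exponential sum and dual subspaces | Solutions of $a\cdot x=1$ outside $\Delta$ |
| Lower bound on the distance | An alternating sum rearranged by induction on $h$, with $h-1$ auxiliary codes to control the signs | The union bound (4) |
| Griesmer sum at $d$ | Evaluation of the ceilings in three ranges, then a double sum | One telescoping sum |
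| Griesmer sum at $d+1$ | A similar computation, omitted | Counting the $j$ for which $q^j$ divides $d$ |
| Griesmer characterization | A second rearrangement, through $h-1$ auxiliary complexes | The union bound (5) |

## VI. Concluding remarks

This paper establishes the following.

- All four parts of [6, Theorem 1] follow from the identity $wt(c_a)=|H_a\setminus\Delta|$, the counting rules (2) and (3), base-$q$ arithmetic and the Griesmer bound.
- The difference $n-g(m,d)$ is the number of repeated projective points, counted with multiplicity, plus the number of carries in forming $T$. This determines the near Griesmer codes in the family.
- The multiplicities $N_R$ have the product form (7), and the largest number of nonzero weights for $h$ maximal elements is exactly $M(h)-1$.

The weight count in part 4) does not use the elements $p_i$, so it remains valid without them as long as $q^m>\sum_iq^{|A_i|}$. By Remark 1, the minimum distance is then larger than $q^{m-1}-T$. We do not give a closed formula for it in that case.
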